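\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\us}{\underline{s}}

\title{A short derivation of the variance function of\\
Wishart exponential families on cones related to $A_n$ graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=A_n$ be the path on $n$ vertices, $P_G$ the cone of positive definite
tridiagonal matrices and $Q_G$ its dual cone. Graczyk, Ishi and Mamane
constructed multiparameter Wishart exponential families on $Q_G$ and found
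their variance function. We give a short proof of their formula. In a frame
given by a Cholesky factor, the covariance and all the terms of the formula
are diagonal quadratic forms, and the formula becomes a telescoping sum.
The Laplace transforms on both cones and the inverse mean map are obtained
from one completion of squares. All results are proved from first
principles, for the full range of parameters.

\medskip\noindent
\textbf{Keywords:} Wishart distribution $\cdot$ graphical model $\cdot$
variance function $\cdot$ Cholesky decomposition
\end{abstract}

\section{Introduction}

The law of a Gaussian sample covariance matrix goes back to \citet{W}. For a
Gaussian model that is Markov with respect to a decomposable graph $G$, its
role is taken by the hyper Wishart law of \citet{DL}, which lives on a cone
$Q_G$ of partially specified matrices. Versions with several shape parameters
were introduced by \citet{LM} and by \citet{AK}.

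For the graphs $A_n$, \citet{GIM} determined the Laplace transforms of the
generalized power functions, the inverse mean map and, finally, a closed
formula for the variance function. This formula is our main target
(Theorem~\ref{thm:var}). It resembles the one for homogeneous cones
\citep{GIK}, but the cones of $A_n$ are not homogeneous for $n\ge4$. For these
cones the only earlier proof known to us is the original one. It develops a
calculus of lower-upper triangular matrices, derives an intermediate formula
with nested sums, expands it into mixed terms and verifies their cancellation.
The original proof for the inverse mean map rests on a determinant computation
with entries taken from the inverses of different submatrices.

The proofs below need none of these computations. They use two observations
about the Cholesky factorization $y=TT^\top$ of a point of $P_G$.
\begin{itemize}
\item In the entries of $T^{-1}zT^{-\top}$, the variance of
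$\langle z,X\rangle$ for a Wishart variable $X$ is a weighted sum of squares,
and so is every term of the variance formula. Hence no mixed terms arise, and
it is enough to compare the weights.
\item The pairing $\langle y,\eta\rangle$ is a sum of one explicit term for
each vertex. This splits both Laplace integrals into one-dimensional ones,
and it solves the equation for the mean by inspection.
\end{itemize}

The tools are not new. Integration over $P_G$ in Cholesky coordinates is
standard; see \citet{R} and, for a recent general version, \citet{CGIK}.
Regression coordinates on $Q_G$, and the integral over $Q_G$ for decomposable
graphs, are found in \citet{AK}. Our coordinates are essentially those
obtained by iterating the one-vertex substitutions of \citet{GIM}, and the
expressions of $\hat m$ and $N_I$ through $T$ in Section~\ref{sec:var} also
occur in their paper. The variational description of the inverse mean map is
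used by \citet{GIK} on homogeneous cones. Derivatives of $\log\det$ on $P_G$
are computed through the Cholesky factor by \citet{ADV}. Our contribution is
the shorter argument, chiefly in Section~\ref{sec:wishart}. No result of these
papers is assumed.

\medskip
\noindent\emph{Plan of the article.}
Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:change}
the two lemmas on which everything rests. The Laplace transforms are computed
in Section~\ref{sec:laplace} (Theorem~\ref{thm:laplace}).
Section~\ref{sec:wishart} treats the mean and covariance, the inverse mean map
(Theorem~\ref{thm:inv}) and the variance function (Theorem~\ref{thm:var}).
Section~\ref{sec:dec} explains what the last proof gives for other decomposable
graphs.

\section{Preliminaries on $A_n$ graphs and related cones}\label{sec:prelim}

Let $G=A_n$ be the graph $1-2-\cdots-n$, and write $\{i:j\}=\{i,\dots,j\}$.
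Let $Z_G$ be the space of real symmetric tridiagonal matrices of order $n$,
and $I_G$ the space of symmetric arrays $(\eta_{ij})_{|i-j|\le1}$. The map
$\pi_G$ sends a symmetric matrix to its entries with $|i-j|\le 1$. The two
spaces are dual under
$\langle y,\eta\rangle=\sum_{|i-j|\le1}y_{ij}\eta_{ij}$, and
$\langle y,\pi_G(x)\rangle=\tr(yx)$. Gradients refer to this pairing. Lebesgue
measure on either space is taken in the entries with $i\le j\le i+1$.

We write $x_I$ for the principal submatrix indexed by $I$, $|x_I|$ for its
determinant (equal to $1$ if $I=\emptyset$), and $K^0$ for an $I\times I$
matrix $K$ padded with zeros to order $n$. With $x>0$ meaning positive
definite, put
\[
P_G=\{y\in Z_G: y>0\},\qquad
Q_G=\{\eta\in I_G:\eta_{\{i,i+1\}}>0\text{ for }1\le i<n\}.
\]
For $n=1$, $Q_G=(0,\infty)$.

\subsection{Eliminating orders}

A total order $\prec$ on the vertices of a graph is \emph{eliminating} if the
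later neighbours of each vertex are pairwise adjacent. On $A_n$ this means that
each vertex has at most one later neighbour. Fix such an order and let $M$ be
its largest element. Every $M$ occurs, for instance with
$1\prec\cdots\prec M-1\prec n\prec\cdots\prec M+1\prec M$. Going outwards from
$M$, we see that the later neighbour of $i\ne M$ is
\[
i'=i+1\quad\text{if } i<M,\qquad i'=i-1\quad\text{if } i>M.
\]
Triangular matrices and Cholesky factors always refer to the order $\prec$.
The later of two vertices $i,j$ is denoted by $i\vee j$.

Call a set $I$ of vertices \emph{closed} if $j'\in I$ implies $j\in I$. The
initial segments of $\prec$ are closed. So are $\{1:k\}$ for $k<M$ and
$\{k:n\}$ for $k>M$.

\subsection{Generalized power functions}

For $\eta\in Q_G$ and $i\neq M$ put
\[
\alpha_M=\eta_{MM},\qquad
\alpha_i=\frac{|\eta_{\{i,i'\}}|}{\eta_{i'i'}}
=\eta_{ii}-\frac{\eta_{ii'}^2}{\eta_{i'i'}},\qquad
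\beta_i=\frac{\eta_{ii'}}{\eta_{i'i'}}.
\]
For $\us\in\R^n$, the power functions of \citet{GIM} are
\begin{align*}
\delta_{\us}(\eta)&=\prod_{i=1}^n\alpha_i^{s_i},\qquad\qquad
\Delta^{\prec}_{\us}(y)=\prod_{i=1}^n
\left(\frac{|y_{\{j:\,j\preceq i\}}|}{|y_{\{j:\,j\prec i\}}|}\right)^{s_i},\\
\Delta_{\us}(y)&=|y|^{s_M}\prod_{k<M}|y_{\{1:k\}}|^{s_k-s_{k+1}}
\prod_{k>M}|y_{\{k:n\}}|^{s_k-s_{k-1}}.
\end{align*}
There $\delta_{\us}$ is written $\delta^{\prec}_{\us}$ or $\delta^{(M)}_{\us}$,
and $\Delta_{\us}$ is written $\Delta^{(M)}_{\us}$. The reference density on
$Q_G$ is
\[
\varphi(\eta)=\prod_{i=1}^{n-1}|\eta_{\{i,i+1\}}|^{-3/2}
\prod_{i=2}^{n-1}\eta_{ii}\quad(n\ge2),\qquad
\varphi(\eta)=\eta^{-1}\quad(n=1).
\]
For $n\ge2$ we have
$\prod_{i\ne M}\eta_{i'i'}=\eta_{MM}\prod_{i=2}^{n-1}\eta_{ii}$. Hence, for
every $n$,
\begin{equation}\label{eq:phi}
\varphi(\eta)=\alpha_M^{-1}\prod_{i\ne M}\alpha_i^{-3/2}\,\eta_{i'i'}^{-1/2}.
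\end{equation}

\section{Coordinates on $P_G$ and the pairing with $Q_G$}\label{sec:change}

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. For $a\in(0,\infty)^n$ and
$b=(b_i)_{i\ne M}\in\R^{n-1}$, let $T=T(a,b)$ be the lower triangular matrix
with columns
\[
t_M=\sqrt{a_M}\,e_M,\qquad t_i=\sqrt{a_i}\,(e_i+b_ie_{i'})\quad(i\ne M).
\]

\begin{lem}\label{lem:chol}
\begin{enumerate}
\item The map $(a,b)\mapsto y=TT^\top=\sum_it_it_i^\top$ is a diffeomorphism
onto $P_G$, and $dy=\prod_{i\ne M}a_i\;da\,db$.
\item If $I$ is closed, the rows of $T$ and of $T^{-1}$ indexed by $I$ vanish
outside the columns $I$, and $(T^{-1})_I=(T_I)^{-1}$.
\item $\Delta_{\us}(y)=\Delta^\prec_{\us}(y)=\prod_ia_i^{s_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Each $t_it_i^\top$ is tridiagonal, so $TT^\top\in P_G$. Conversely, apply
Cholesky's algorithm to $y\in P_G$. When $i\neq M$ is eliminated, its only
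remaining neighbour is $i'$. So this step gives a column supported on
$\{i,i'\}$ and alters only the entry $(i',i')$ of the remaining matrix. The
unique Cholesky factor of $y$ is therefore some $T(a,b)$. Since
$y_{ii}=a_i+\sum_{j:\,j'=i}a_jb_j^2$ and $y_{ii'}=a_ib_i$, the Jacobian matrix
is triangular with determinant $\prod_{i\ne M}a_i$.

2. The assertion about $T$ is the definition of a closed set. Thus $T$ is block
triangular with respect to $I$ and its complement, and so is $T^{-1}$.

3. By Part 2, $y_I=T_IT_I^\top$ and $|y_I|=\prod_{i\in I}a_i$ for closed $I$.
Insert this in the two definitions.
\end{proof}

\begin{lem}\label{lem:pair}
For $y=TT^\top\in P_G$ and $\eta\in Q_G$,
\begin{equation}\label{eq:pair}
\langle y,\eta\rangle=\sum_{i=1}^na_i\alpha_i
+\sum_{i\ne M}a_i\,\eta_{i'i'}(b_i+\beta_i)^2.
\end{equation}
\end{lem}

\begin{proof}
We have $\langle t_Mt_M^\top,\eta\rangle=a_M\alpha_M$. For $i\neq M$, complete
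the square in $\langle t_it_i^\top,\eta\rangle
=a_i(\eta_{ii}+2b_i\eta_{ii'}+b_i^2\eta_{i'i'})$.
\end{proof}

\section{Laplace transforms on $Q_G$ and $P_G$}\label{sec:laplace}

\begin{thm}\label{thm:laplace}
Let $n\ge1$, $1\le M\le n$ and $\us\in\R^n$.
\begin{enumerate}
\item For $y\in P_G$, the following integral is finite exactly when $s_M>0$ and
$s_i>\frac12$ for all $i\ne M$, and then
\[
\int_{Q_G}e^{-\langle y,\eta\rangle}\delta_{\us}(\eta)\varphi(\eta)\,d\eta
=\pi^{(n-1)/2}\,\Gamma(s_M)\prod_{i\ne M}\Gamma(s_i-\tfrac12)\;\Delta_{-\us}(y).
\]
\item For $\eta\in Q_G$, the following integral is finite exactly when $s_M>-1$
and $s_i>-\frac32$ for all $i\ne M$, and then
\[
\int_{P_G}e^{-\langle y,\eta\rangle}\Delta_{\us}(y)\,dy
=\pi^{(n-1)/2}\,\Gamma(s_M+1)\prod_{i\ne M}\Gamma(s_i+\tfrac32)\;
\delta_{-\us}(\eta)\varphi(\eta).
\]
\end{enumerate}
\end{thm}

\begin{proof}
The integrands are positive, so Tonelli's theorem applies for all $\us$.

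1. Put $\xi_i=\sqrt{\eta_{i'i'}}\,(b_i+\beta_i)$. Read outwards from $M$, the
equations
\[
\eta_{MM}=\alpha_M,\qquad
\eta_{ii'}=\xi_i\sqrt{\eta_{i'i'}}-b_i\eta_{i'i'},\qquad
\eta_{ii}=\alpha_i+\eta_{ii'}^2/\eta_{i'i'}
\]
form a triangular change of variables from $(0,\infty)^n\times\R^{n-1}$ onto
$Q_G$, with $d\eta=\prod_{i\ne M}\eta_{i'i'}^{1/2}\,d\alpha\,d\xi$. By
\eqref{eq:phi} and \eqref{eq:pair}, the integral equals
\[
\int_0^\infty e^{-a_M\alpha_M}\alpha_M^{s_M-1}\,d\alpha_M
\prod_{i\ne M}\int_0^\infty\!\!\int_{\R}
e^{-a_i(\alpha_i+\xi_i^2)}\alpha_i^{s_i-3/2}\,d\xi_i\,d\alpha_i.
\]
The factors are finite exactly under the stated conditions. Their values are
$\Gamma(s_M)a_M^{-s_M}$ and $\sqrt\pi\,\Gamma(s_i-\frac12)a_i^{-s_i}$, and
Lemma~\ref{lem:chol} gives the result.

2. Use the coordinates $(a,b)$ and \eqref{eq:pair}. The integral in $b_i$ gives
$\sqrt{\pi/(a_i\eta_{i'i'})}$, which leaves
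\[
\int_0^\infty e^{-a_M\alpha_M}a_M^{s_M}\,da_M
\prod_{i\ne M}\sqrt{\frac{\pi}{\eta_{i'i'}}}
\int_0^\infty e^{-a_i\alpha_i}a_i^{s_i+1/2}\,da_i.
\]
These integrals are finite exactly under the stated conditions. Their values
are $\Gamma(s_M+1)\alpha_M^{-s_M-1}$ and
$\Gamma(s_i+\frac32)\alpha_i^{-s_i-3/2}$. Now use \eqref{eq:phi}.
\end{proof}

\section{Wishart exponential families on $Q_G$}\label{sec:wishart}

For $\us$ as in Part 1 of Theorem~\ref{thm:laplace} and $y\in P_G$, the Wishart
law $\gamma_{\us,y}$ is the probability measure on $Q_G$ with density
proportional to $e^{-\langle y,\eta\rangle}\delta_{\us}(\eta)\varphi(\eta)$.
Differentiating the logarithm of the Laplace transform, we obtain its mean and
its covariance operator:
\[
m_{\us}(y)=\grad\log\Delta_{\us}(y)\in I_G,\qquad
v_{\us}(y)=-m_{\us}'(y):Z_G\to I_G.
\]
These expressions make sense for all $\us$. From now on we assume only that
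every $s_i$ is positive, and we put $S=\diag(s_1,\dots,s_n)$.

\subsection{Mean and covariance}

\begin{pro}\label{pro:mean}
Let $y=TT^\top\in P_G$, $z\in Z_G$ and $u=T^{-1}zT^{-\top}$. Then
\begin{align}
m_{\us}(y)&=\pi_G(T^{-\top}ST^{-1}),\label{eq:mean}\\
\langle z,v_{\us}(y)z\rangle&=\sum_{i,j=1}^ns_{i\vee j}\,u_{ij}^2.\label{eq:cov}
\end{align}
\end{pro}

\begin{proof}
Let a dot denote differentiation with respect to $y$ in the direction $z$. The
matrix $H=T^{-1}\dot T$ is lower triangular, and $z=\dot TT^\top+T\dot T^\top$
gives $u=H+H^\top$. The derivative of
$\log\Delta_{\us}=2\sum_i s_i\log T_{ii}$ is therefore
\[
2\sum_is_iH_{ii}=\tr(Su)=\tr(T^{-\top}ST^{-1}z),
\]
which proves \eqref{eq:mean}. The derivative of $T^{-\top}ST^{-1}$ is
$-T^{-\top}(H^\top S+SH)T^{-1}$. Hence
$\langle z,v_{\us}(y)z\rangle=\tr\bigl((H^\top S+SH)u\bigr)$. As $H$ is lower
triangular, the $(i,j)$ entry of $H^\top S+SH$ is $s_{i\vee j}u_{ij}$.
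\end{proof}

\subsection{Inverse mean map}

\begin{thm}\label{thm:inv}
The map $m_{\us}$ is a bijection from $P_G$ onto $Q_G$. Its inverse is
\[
\psi_{\us}(m)=\grad\log\delta_{\us}(m)
=s_M(m_{MM}^{-1})^0
+\sum_{i\ne M}s_i\Bigl[(m_{\{i,i'\}}^{-1})^0-(m_{i'i'}^{-1})^0\Bigr].
\]
\end{thm}

\begin{proof}
By \eqref{eq:mean}, $m_{\us}$ takes values in $Q_G$. Fix $m\in Q_G$, and let
$\alpha_i,\beta_i$ be evaluated at $m$. The equation $m_{\us}(y)=m$ says that
$y$ is a critical point of
\[
\langle y,m\rangle-\log\Delta_{\us}(y)
=\sum_i(a_i\alpha_i-s_i\log a_i)+\sum_{i\ne M}a_im_{i'i'}(b_i+\beta_i)^2.
\]
There is exactly one such point, namely
\begin{equation}\label{eq:crit}
b_i=-\beta_i,\qquad a_i=s_i/\alpha_i.
\end{equation}
The definition of $\alpha_i$ gives $\grad\alpha_M=e_Me_M^\top$ and
$\grad\alpha_i=(e_i-\beta_ie_{i'})(e_i-\beta_ie_{i'})^\top$. So at the point
\eqref{eq:crit} we have $t_it_i^\top=s_i\grad\log\alpha_i$, and summing over $i$
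gives $y=\grad\log\delta_{\us}(m)$. The explicit form follows from
$\grad\log|m_I|=(m_I^{-1})^0$.
\end{proof}

The case $\us=(1,\dots,1)$ contains the formula of \citet{L} for these graphs,
and also the relation between the power functions on the two cones.

\begin{cor}\label{cor:hat}
For each $m\in Q_G$ there is exactly one matrix $\hat m$ with
$\pi_G(\hat m)=m$ and $\hat m^{-1}\in P_G$. Moreover, for all $y\in P_G$ and
$\underline r\in\R^n$,
\[
\delta_{\underline r}(\pi_G(y^{-1}))
=\Delta^\prec_{-\underline r}(y)=\Delta_{-\underline r}(y).
\]
\end{cor}

\begin{proof}
For $\us=(1,\dots,1)$, the bijection $m_{\us}$ is $y\mapsto\pi_G(y^{-1})$, and
\eqref{eq:crit} reads $\alpha_i=1/a_i$.
\end{proof}

\subsection{Variance function}\label{sec:var}

The variance function is $\VV(m)=v_{\us}(\psi_{\us}(m))$. For a symmetric
matrix $A$, define $\PP(A):Z_G\to I_G$ by $\PP(A)z=\pi_G(AzA)$. For $m\in Q_G$
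and a set $I$ of vertices put
\[
N_I=\bigl[((\hat m^{-1})_I)^{-1}\bigr]^0,\qquad N_\emptyset=0.
\]
This is the matrix called $M_I$ by \citet{GIM}.

\begin{thm}\label{thm:var}
For all $n\ge1$, $1\le M\le n$, $\us\in(0,\infty)^n$ and $m\in Q_G$,
\begin{equation}\label{eq:var}
\begin{split}
\VV(m)={}&\Bigl(\frac1{s_1}+\frac1{s_n}-\frac1{s_M}\Bigr)\PP(\hat m)
+\sum_{k<M}\Bigl(\frac1{s_{k+1}}-\frac1{s_k}\Bigr)\PP(\hat m-N_{\{1:k\}})\\
&+\sum_{k>M}\Bigl(\frac1{s_{k-1}}-\frac1{s_k}\Bigr)\PP(\hat m-N_{\{k:n\}}).
\end{split}
\end{equation}
\end{thm}

\begin{proof}
Both sides are symmetric operators, so we compare their quadratic forms. Write
$\psi_{\us}(m)=TT^\top$, take $z\in Z_G$ and put $u=T^{-1}zT^{-\top}$.

The matrix $TS^{-1}T^\top=\sum_is_i^{-1}t_it_i^\top$ lies in $P_G$, so
\eqref{eq:mean} gives $\hat m=T^{-\top}ST^{-1}$. For closed $I$, Part 2 of
Lemma~\ref{lem:chol} gives $(\hat m^{-1})_I=T_IS_I^{-1}T_I^\top$, and then
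$N_I=T^{-\top}(S_I)^0T^{-1}$. Consequently
\begin{equation}\label{eq:squares}
\langle z,\PP(\hat m-N_I)z\rangle
=\tr\Bigl[\bigl((S-(S_I)^0)\,u\bigr)^2\Bigr]
=\sum_{i,j\notin I}s_is_j\,u_{ij}^2.
\end{equation}
Thus the quadratic form of the right side of \eqref{eq:var} is
$\sum_{i,j}c_{ij}s_is_ju_{ij}^2$, where $c_{ij}=c_{ji}$ and, for $i\le j$,
\begin{align*}
c_{ij}&=\frac1{s_1}+\frac1{s_n}-\frac1{s_M}
+\sum_{k<\min(i,M)}\Bigl(\frac1{s_{k+1}}-\frac1{s_k}\Bigr)
+\sum_{k>\max(j,M)}\Bigl(\frac1{s_{k-1}}-\frac1{s_k}\Bigr)\\
&=\frac1{s_{\min(i,M)}}+\frac1{s_{\max(j,M)}}-\frac1{s_M}.
\end{align*}
If $i\le j\le M$, then $c_{ij}s_is_j=s_j=s_{i\vee j}$. If $M\le i\le j$, then
$c_{ij}s_is_j=s_i=s_{i\vee j}$. If $i<M<j$, then rows $i$ and $j$ of $T^{-1}$
are supported on the closed sets $\{1:i\}$ and $\{j:n\}$. No edge joins these
sets, so $u_{ij}=0$. The form is therefore $\sum_{i,j}s_{i\vee j}u_{ij}^2$,
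which is \eqref{eq:cov}.
\end{proof}

\section{Relation with other decomposable graphs}\label{sec:dec}

The proof of Theorem~\ref{thm:var} uses little about the path. Let $G$ be any
decomposable graph with eliminating order $1\prec\cdots\prec n$, and define
$Z_G$, $P_G$ and $\pi_G$ by the edges of $G$. The elimination argument of
Lemma~\ref{lem:chol} shows that each column of the Cholesky factor $T$ of
$y\in P_G$ is supported on a complete set of vertices. Hence
$TS^{-1}T^\top\in P_G$.

Put $\Delta_{\us}(y)=\prod_iT_{ii}^{2s_i}$ with all $s_i>0$.
Proposition~\ref{pro:mean} holds with the same proof. For $m=m_{\us}(y)$, the
matrix $\hat m=T^{-\top}ST^{-1}$ has the two properties in
Corollary~\ref{cor:hat}. It is the only such matrix, because $\log\det$ is
strictly concave on $P_G$ and so its gradient $y\mapsto\pi_G(y^{-1})$ is
injective. Formula \eqref{eq:squares} holds for $I=\emptyset$ and $I=\{1:k\}$,
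since $T$ is lower triangular. The telescoping sum with $M=n$ now gives
\[
v_{\us}(y)=\frac1{s_1}\PP(\hat m)
+\sum_{k=1}^{n-1}\Bigl(\frac1{s_{k+1}}-\frac1{s_k}\Bigr)\PP(\hat m-N_{\{1:k\}}).
\]
This is the variance function of every natural exponential family whose
generating measure has Laplace transform $\Delta_{-\us}$ on $P_G$, whether or
not the cone is homogeneous.

\end{document}
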